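\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{\bf The spherical $p$-harmonic eigenvalue problem\\ in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and let $S$ be any spherical domain with non-polar complement. We prove that, up to constant factors, the cone $C_S$ carries exactly two positive $p$-harmonic functions $r^{-\beta}\omega(\sigma)$ vanishing on its lateral boundary, one with $\beta>0$ and one with $\beta<0$. We also classify all the positive $p$-harmonic functions in $C_S$ which vanish on the lateral boundary and grow at most like a power at $0$ and at infinity.
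\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge2$ and $1<p<\infty$. To a domain (a connected open subset) $S$ of $S^{N-1}$ we associate the cone $C_S=\{r\sigma:r>0,\ \sigma\in S\}$. A function $r^{-\beta}\omega(\sigma)$ is $p$-harmonic in $C_S$, with zero values on $\partial C_S\setminus\{0\}$, when
\begin{equation}\label{E}
\begin{gathered}
-\dv'\Big((\beta^2\omega^2+|\nabla'\omega|^2)^{\frac{p-2}2}\nabla'\omega\Big)
=\lambda\,(\beta^2\omega^2+|\nabla'\omega|^2)^{\frac{p-2}2}\omega\quad\text{in }S,\\
\omega\in W^{1,p}_0(S),
\end{gathered}
\end{equation}
where $\lambda=(p-1)\beta(\beta-\beta_0)$, $\beta_0=\frac{N-p}{p-1}$, and the primes refer to the metric of the sphere. The planar problem goes back to Krol \cite{Kr} and to Kichenassamy and V\'eron \cite{KV}. In any dimension the basic result is due to Tolksdorf \cite{To} for $\beta<0$ and to V\'eron \cite{Ve} for $\beta>0$. Porretta and V\'eron \cite{PV} gave another proof.

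\begin{thmA}
If $S\ne S^{N-1}$ is smooth, then \eqref{E} has a positive solution $\omega\in C^1(\overline S)$ for exactly one $\beta>0$ and exactly one $\beta<0$. In both cases $\omega$ is unique up to a constant factor.
\end{thmA}

Gkikas and V\'eron \cite{GV} constructed a solution with $\beta>0$ whenever $S^c=S^{N-1}\setminus S$ is not polar, that is, has positive $(1,p)$-capacity on the sphere. They proved the uniqueness of $\beta$ and of the normalized $\omega$ when $S$ is Lipschitz, by means of the boundary Harnack theory of Lewis and Nystr\"om \cite{LN}. Hara \cite{Ha} has recently established the boundary Harnack inequality in uniform domains. It can replace \cite{LN} in the proof that two solutions are comparable when the cone is uniform. In a general domain such an inequality fails, even for $p=2$. Our main result is that uniqueness needs no assumption on $\partial S$.

\begin{thmB}
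Let $S$ be any domain of $S^{N-1}$.

(i) If $S^c$ is not polar, then \eqref{E} has a positive solution for exactly two real values of $\beta$,
\[
\beta_S>\max\{0,\beta_0\}\qquad\text{and}\qquad\beta'_S<\min\{0,\beta_0\}.
\]
The corresponding solutions $\omega_S$ and $\omega'_S$ are bounded, and each is unique up to a constant factor.

(ii) If $S^c$ is polar, the positive solutions of \eqref{E} are the positive constants, with $\beta\in\{0,\beta_0\}$.
\end{thmB}

We call $S$ \emph{stable} if every element of $W^{1,p}(S^{N-1})$ which vanishes a.e.\ outside $\overline S$ belongs to $W_0^{1,p}(S)$. Lipschitz domains are stable.

\begin{thmC}
Consider domains with non-polar complement.

(i) If $S_1\subset S_2$, then $\beta_{S_1}\ge\beta_{S_2}$, with equality if and only if $S_2\setminus S_1$ is polar.

(ii) $\beta_{S_j}\to\beta_S$ if $S_j$ increases to $S$, and also if $S$ is stable, $S_j$ decreases and $S\subset\bigcap_jS_j\subset\overline S$.

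The same statements hold for $-\beta'_S$.
\end{thmC}

We next drop the assumption of separability. We say that $u$ \emph{vanishes on the lateral boundary} of $\{r\sigma:r_1<r<r_2,\ \sigma\in S\}$ if $\eta(|x|)u$ belongs to $W_0^{1,p}$ of this set for all $\eta\in C_0^\infty(r_1,r_2)$. We say that $u$ has \emph{finite order} at $0$ (resp.\ at infinity) if, for some $B$, $u\le|x|^{-B}$ near $0$ (resp.\ $u\le|x|^B$ near infinity). In the next three theorems $S$ is any domain with non-polar complement, and
\[
U_-=r^{-\beta_S}\omega_S,\qquad U_+=r^{-\beta'_S}\omega'_S .
\]

\begin{thmD}
Let $u$ be positive and $p$-harmonic in $C_S\cap B_1$, vanish on the lateral boundary and have finite order at $0$. Then one of the quotients $u/U_-$, $u/U_+$ converges to a positive constant as $r\to0$, locally uniformly in $S$. The same holds as $r\to\infty$ for solutions in $C_S\setminus\overline B_1$ which have finite order at infinity.
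\end{thmD}

\begin{thmE}
Let $\cP$ be the set of positive $p$-harmonic functions in $C_S$ which vanish on the lateral boundary and have finite order at $0$ and at infinity. Then
\[
u\mapsto(\ell_0,\ell_\infty)=\Big(\lim_{r\to0}\frac u{U_-},\ \lim_{r\to\infty}\frac u{U_+}\Big)
\]
is a bijection of $\cP$ onto $[0,\infty)^2\setminus\{(0,0)\}$. In particular $u=\ell_\infty U_+$ if $\ell_0=0$, and $u=\ell_0U_-$ if $\ell_\infty=0$.
\end{thmE}

Thus $\cP$ has exactly three elements, up to constant factors and dilations. Fix $\sigma_0\in S$ and let $d(\sigma)$ be the geodesic distance from $\sigma$ to $S^c$. The quasihyperbolic distance $k_S(\sigma)$ is the infimum of $\int ds/d$ over the curves joining $\sigma_0$ to $\sigma$ in $S$.

\begin{thmF}
If $\sum_{j\ge1}|\{k_S>j\}|^{\frac1{N-1}}<\infty$, for instance if $k_S\in L^q(S)$ for some $q>N-1$, then the finite order assumptions in Theorems D and E are automatically satisfied.
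\end{thmF}

This condition holds in John domains, hence in uniform and in Lipschitz domains, since there $k_S\le C(1+|\ln d|)$ and a negative power of $d$ is integrable (see \cite{AHL}). Earlier results in the direction of Theorems D and E require a regular boundary when $p\ne2$; see \cite{To}, \cite{LN} and Fraas and Pinchover \cite{FP}. For $p=2$, Ancona \cite{An} proved the classification in every cone without any growth assumption. For $p\neq2$ we do not know whether that assumption can be removed in the cones not covered by Theorem F.

The proof of Theorem B follows a linear scheme of Berestycki, Nirenberg and Varadhan \cite{BNV}: two solutions are ordered on a large compact set, and a maximum principle in sets of small measure takes care of the rest. The difficulty is that the equation for their difference has a weight which may degenerate or blow up at $\partial S$ in an uncontrolled way. We overcome it with a Hardy--Poincar\'e inequality for this weight (Lemma \ref{hardy}), whose constants do not depend on $S$. Weighted Poincar\'e inequalities were used to compare solutions of $p$-Laplace equations by Damascelli and Sciunzi \cite{DS}, and a Hardy inequality generated by a positive solution is also an ingredient of \cite{Ha}. The shifted convex functions below are those of Diening and Ettwein \cite{DE}. From Theorem A we only use the existence statement.

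\section{Existence}

\subsection{Estimates}

Unless otherwise stated, $S^c$ is not polar. Elements of $W_0^{1,p}(S)$ are extended by zero. They are the quasicontinuous elements of $W^{1,p}(S^{N-1})$ which vanish quasi everywhere on $S^c$ \cite[Ch.~4]{HKM}. In particular no nonzero constant belongs to $W^{1,p}_0(S)$ and, by compactness, the Poincar\'e inequality holds in this space.

Set $t=\ln r$, $\kappa=N-p$, $D=(\partial_t,\nabla')$ and $\bA(\xi)=|\xi|^{p-2}\xi$. The $p$-Laplace equation becomes
\begin{equation}\label{cyl}
\dv\big(e^{\kappa t}\bA(Du)\big)=0\qquad\text{in }\R\times S .
\end{equation}
It is invariant under translations in $t$. The reflection $t\mapsto-t$ changes $(\kappa,\beta)$ into $(-\kappa,-\beta)$ and preserves $\lambda=\beta((p-1)\beta-\kappa)$. Our arguments never use the value of $\kappa$, so they also apply after this reflection.

For an open interval $I$, let $X(I)$ be the space of $u$ such that $\eta(t)u\in W_0^{1,p}(I\times S)$ for all $\eta\in C_0^\infty(I)$, and let $\cH(I)$ be the set of positive solutions of \eqref{cyl} in $X(I)$. We put $Z_\tau=(\tau,\tau+1)\times S$ and $m(t)=u(t,\sigma_0)$. We use the following classical facts \cite{Di,GT,HKM,To}.

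\smallskip\noindent
{\bf (P1)} Solutions of \eqref{cyl} satisfy interior $C^{1,\gamma}$ estimates and the Harnack inequality. Hence a positive solution in $(t-1,t+1)\times S$ satisfies $|D\ln u(t,\sigma)|\le\Lambda/d(\sigma)$ with $\Lambda=\Lambda(N,p)$. With $A_0=\Lambda/d(\sigma_0)$ this gives
\begin{equation}\label{harn}
|(\ln m)'(t)|\le A_0,\qquad \Big|\ln\frac{u(t,\sigma)}{m(t)}\Big|\le\Lambda k_S(\sigma).
\end{equation}

\noindent
{\bf (P2)} If $u\in\cH(I)$, its extension by zero is a subsolution in $I\times S^{N-1}$. For Lipschitz $\eta(t)\ge0$ with compact support in $I$, for $h\ge0$, and for balls $B_\varrho\subset I\times S^{N-1}$ with $\varrho\le1$,
\begin{gather}
\int\eta^pe^{\kappa t}|Du|^p\le p^p\int|\eta'|^pe^{\kappa t}u^p,\label{cacc}\\
\sup_{B_{\varrho/2}}(u-h)_+^p\le C(N,p)\,\varrho^{-N}\int_{B_\varrho}(u-h)_+^p.\label{sup}
\end{gather}
Consequently a sequence in $\cH(I)$ which is bounded in $L^p(J\times S)$ for all $J\Subset I$ has a subsequence converging in $C^1_{loc}$, in $L^p(J\times S)$ and weakly in $W^{1,p}(J\times S)$. The limit belongs to $\cH(I)\cup\{0\}$.

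\smallskip\noindent
{\bf (P3)} If $v\le U$ in $\R\times S$, where $v$ is a $C^1$ subsolution and $U$ is a solution with $DU\ne0$ everywhere, then $v<U$ or $v\equiv U$. Indeed, near a contact point $U-v$ is a nonnegative supersolution of a linear uniformly elliptic equation in divergence form.

\smallskip\noindent
{\bf (P4)} If $q\ge1$, $g\in W^{1,q}(S^{N-1})$ and $|\{g\ne0\}|\le\delta\le\frac12|S^{N-1}|$, then
\[
\int|g|^q\,dS\le C(N,q)\,\delta^{\frac q{N-1}}\int|\nabla'g|^q\,dS .
\]

By (P1) and (P2), a positive solution of \eqref{E} is bounded and belongs to $C^1(S)$. It is not constant, so testing \eqref{E} with $\omega$ gives
\begin{equation}\label{lam}
\lambda>0,\qquad\text{that is,}\qquad\beta>\max\{0,\beta_0\}\ \text{ or }\ \beta<\min\{0,\beta_0\}.
\end{equation}

For $a>0$ and $s\ge0$ define
\[
\Phi_a(s)=\int_0^s(a+z)^{p-2}z\,dz=a^pF(s/a),\qquad F=\Phi_1 ,
\]
and let $p_-=\min\{p,2\}$, $p_+=\max\{p,2\}$. Since $s\Phi_a''/\Phi_a'\in[p_--1,p_+-1]$, the function $\Phi_a$ is convex and
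\begin{equation}\label{phi}
p_-\Phi_a(s)\le s\Phi_a'(s)\le p_+\Phi_a(s),\qquad
\Phi_a(\theta s)\le\max\{\theta^{p_-},\theta^{p_+}\}\Phi_a(s)\quad(\theta>0).
\end{equation}
Thus $\Phi_a(s)$ is comparable to $(a+s)^{p-2}s^2$, and $\Phi_a(s)\le C(a^p+s^p)$. Distinguishing the cases $z\le\eps s/p_+$ and $z>\eps s/p_+$, we obtain
\begin{equation}\label{young}
\Phi_a'(s)z\le\eps\Phi_a(s)+C(\eps,p)\Phi_a(z)\qquad(s,z\ge0,\ \eps>0).
\end{equation}
The usual inequalities for $\bA$ read, for $\xi\ne0$,
\begin{equation}\label{mon}
\big(\bA(\xi+\zeta)-\bA(\xi)\big)\cdot\zeta\ge C_p^{-1}\Phi_{|\xi|}(|\zeta|),\qquad
|\bA(\xi+\zeta)-\bA(\xi)|\le C_p\Phi'_{|\xi|}(|\zeta|).
\end{equation}

In the next three statements $\lambda>0$, and $\omega\in W^{1,p}(S)\cap C^1(S)$ is a positive solution of the equation in \eqref{E}. No boundary condition is imposed on it. We write $U=e^{-\beta t}\omega$, so that $|DU|\ge|\beta|U>0$.

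\begin{lemma}\label{hardy}
Let $a=(\beta^2\omega^2+|\nabla'\omega|^2)^{1/2}$. For every nonnegative $w\in W_0^{1,p}(S)$,
\begin{equation}\label{HP}
\int_S\Phi_a(w)\,dS\le C\int_S\Phi_a(|\nabla'w|)\,dS,\qquad C=C(N,p,\beta).
\end{equation}
Moreover, for every $\eps>0$ there is $\delta=\delta(\eps,N,p,\beta)>0$ such that \eqref{HP} holds with $C=\eps$ whenever $|\{w>0\}|\le\delta$.
\end{lemma}

\begin{proof}
We may assume that $w$ is bounded and has compact support in $S$. Indeed, if $\psi_j\in C_0^\infty(S)$ converges to $w$ in $W^{1,p}$, so does $\min\{w,(\psi_j)_+\}$, which vanishes wherever $w$ does. Both integrals pass to the limit because $a\in L^p(S)$.

Put $s=w/\omega$ and $Q=\int_S\Phi_a(|\nabla'w|)$. The function $\psi=\omega F(s)$ is an admissible test function, and
\[
\nabla'\psi=F'(s)\nabla'w-\big(sF'(s)-F(s)\big)\nabla'\omega .
\]
Hence
\[
\int_Sa^{p-2}\Big(\big(sF'(s)-F(s)\big)|\nabla'\omega|^2+\lambda\omega^2F(s)\Big)
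=\int_Sa^{p-2}F'(s)\,\nabla'\omega\cdot\nabla'w .
\]
By \eqref{phi}, the left-hand side is at least $\min\{p_--1,\lambda\beta^{-2}\}\int_Sa^pF(s)$, and $a^pF(s)=\Phi_a(as)$. The right-hand side is at most $\int_S\Phi_a'(as)|\nabla'w|$. By \eqref{young},
\begin{equation}\label{H1}
\int_S\Phi_a(as)\le CQ .
\end{equation}
Since $w\le as/|\beta|$, this proves \eqref{HP}.

Assume now $|\{w>0\}|\le\delta\le\frac12|S^{N-1}|$ and set $g=\omega^pF(s)$. Using $\omega\le a/|\beta|$, \eqref{phi} and \eqref{young}, we get
\begin{align*}
|\nabla'g|&=\omega^{p-1}\big|\big(pF(s)-sF'(s)\big)\nabla'\omega+F'(s)\nabla'w\big|\\
&\le C\big(\Phi_a(as)+\Phi_a'(as)|\nabla'w|\big)\le C\big(\Phi_a(as)+\Phi_a(|\nabla'w|)\big).
\end{align*}
Therefore $\int_Sg\le C\delta^{\frac1{N-1}}Q$, by \eqref{H1} and (P4) with $q=1$. Let $M\ge1$. Where $a\ge M\omega$ we have $\Phi_a(w)\le M^{-p_-}\Phi_a(as)$. Where $a<M\omega$ we have $\Phi_a(w)\le Ca^pF(s)\le CM^pg$. Thus
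\[
\int_S\Phi_a(w)\le C\big(M^{-p_-}+M^p\delta^{\frac1{N-1}}\big)Q .
\]
It remains to choose $M$ large and then $\delta$ small.
\end{proof}

We apply this to a function $w$ of one of the following types:
\begin{itemize}
\item[$(+)$] $w=(u-U)_+$, where $u\in X(I)$ is a subsolution of \eqref{cyl};
\item[$(-)$] $w=(U-u)_+$, where $u\in\cH(I)$ and $\omega\in W_0^{1,p}(S)$.
\end{itemize}
Since $0\le w\le u_+$, resp.\ $0\le w\le U$, we have $w\in X(I)$. Hence $w(t,\cdot)\in W_0^{1,p}(S)$ for a.e.\ $t$. Put
\[
H(t)=e^{\kappa t}\int_S\Phi_{|DU|}(|Dw|)\,dS,\qquad\cE(\tau)=\int_\tau^{\tau+1}H\,dt ,
\]
and note that
\begin{equation}\label{Eb}
\cE(\tau)\le Ce^{\kappa\tau}\int_{Z_\tau}\big(|Du|^p+|DU|^p\big).
\end{equation}

\begin{proposition}\label{PL}
For every $\mu>0$ there is $\delta_\mu=\delta_\mu(N,p,\beta)>0$ with the following property. Let $K\subset S$ be compact with $|S\setminus K|\le\delta_\mu$, and assume that $w=0$ on $J\times K$ for some interval $J\subset I$. Let $h(t)$ be $1$-Lipschitz with $h'=0$ a.e.\ outside $J$, and let $\chi(t)\ge0$ be Lipschitz with compact support in $I$. Then
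\begin{equation}\label{SV}
\int e^{-\mu h}\chi H\,dt\le C\int e^{-\mu h}|\chi'|H\,dt,\qquad C=C(N,p,\beta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=e^{-\mu h}\chi$. We test the relations satisfied by $u$ and $U$ with $\eta w$ and subtract. On $\{w>0\}$ we have $Du=DU\pm Dw$, so \eqref{mon} gives
\[
\int\eta H\,dt\le C\int|\eta'|\,R(t)\,dt,\qquad R(t)=e^{\kappa t}\int_S\Phi'_{|DU|}(|Dw|)\,w\,dS .
\]
By \eqref{young}, $R(t)\le\eps H(t)+C(\eps,p)e^{\kappa t}\int_S\Phi_{|DU|}(w)$. We apply Lemma \ref{hardy} to the solution $e^{-\beta t}\omega$, whose weight $a$ is $|DU(t,\cdot)|$. It shows first that $R\le C'H$ a.e.\ in $I$. Choosing $\eps$ and then $\delta_\mu$ small, it also shows that $CR\le H/(2\mu)$ a.e.\ in $J$. Since $|\eta'|\le\mu\mathbf 1_J\eta+e^{-\mu h}|\chi'|$, the estimate follows.
\end{proof}

A nonempty compact set $K\subset S$ with $|S\setminus K|\le\delta_\mu$ will be called \emph{$\mu$-large}. Such sets exist, and they do not change when $\omega$ is multiplied by a positive constant.

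\begin{lemma}\label{rigid}
Let $\mu>|\kappa-p\beta|$ and let $K$ be $\mu$-large. Let $v\in X(\R)$ be a $C^1$ subsolution with $\int_{Z_\tau}|Dv|^p\le Ce^{-p\beta\tau}$ for all $\tau$. If $v\le U$ on $\R\times K$, with equality at some point, then $v\equiv U$.
\end{lemma}

\begin{proof}
Let $w=(v-U)_+$. By \eqref{Eb}, $\cE(\tau)\le Ce^{(\kappa-p\beta)\tau}$. Use \eqref{SV} with $J=\R$, $h=|t|$ and $\chi=\min\{1,(T+1-|t|)_+\}$. The right-hand side tends to $0$ as $T\to\infty$. Hence $Dw=0$, and so $w=0$. Thus $v\le U$ in all of $\R\times S$, and (P3) applies.
\end{proof}

\begin{proposition}\label{monot}
Let $S_1\subset S_2$ be domains with non-polar complement. For $i=1,2$, let $\omega_i$ be a positive solution of \eqref{E} in $S_i$ with exponent $\beta_i$, and assume $\beta_1\beta_2>0$. Then $|\beta_1|\ge|\beta_2|$. If $\beta_1=\beta_2$, then $\omega_1/\omega_2$ is constant in $S_1$.
\end{proposition}

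\begin{proof}
Assume $\theta=\beta_2/\beta_1\ge1$ and write $U_i=e^{-\beta_it}\omega_i$. As in \cite{GV}, we raise one solution to a power: let $v=U_1^\theta=e^{-\beta_2t}\omega_1^\theta$. Since $\omega_1$ is bounded, $\omega_1^\theta\in W_0^{1,p}(S_1)$. In the weak sense in $\R\times S_1$,
\begin{equation}\label{pow}
\dv\big(e^{\kappa t}\bA(Dv)\big)=(p-1)(\theta-1)\theta^{p-1}e^{\kappa t}U_1^{(p-1)(\theta-1)-1}|DU_1|^p\ge0 .
\end{equation}
Take $\mu>|\kappa-p\beta_2|$, a set $K\subset S_1$ which is $\mu$-large in $S_1$ for the exponent $\beta_2$, and $c=\max_K\omega_1^\theta/\omega_2$. By \eqref{lam} we can apply Lemma \ref{rigid} in $S_1$ with $U=cU_2$. It gives $v=cU_2$. So $v$ is a solution, and \eqref{pow} forces $\theta=1$. Both assertions follow.
\end{proof}

\subsection{Approximations from inside}\label{inside}

We now construct a positive solution with an exponent of prescribed sign. For $\beta>0$ this is \cite[Theorem B]{GV}. We give the short argument, which covers both signs.

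Let $S_j\Subset S$ be smooth domains increasing to $S$. Let $(\beta_j,\omega_j)$ be given by Theorem A, with $\beta_j$ of the chosen sign and $\|\omega_j\|_{L^p}=1$. By Proposition \ref{monot}, $|\beta_j|$ is nonincreasing, so $\beta_j\to\beta$. Applied to $e^{-\beta_jt}\omega_j$, the estimates \eqref{cacc} and \eqref{sup} bound $\omega_j$ in $W^{1,p}(S^{N-1})\cap L^\infty$. A subsequence converges weakly in $W^{1,p}(S^{N-1})$, strongly in $L^p(S^{N-1})$ and, by (P1), in $C^1_{loc}(S)$. The limit $\omega$ belongs to $W_0^{1,p}(S)$ and has norm $1$ in $L^p$. The function $e^{-\beta t}\omega$ is a nonnegative solution of \eqref{cyl}, hence a positive one. By \eqref{lam}, $\beta\ne0$, so $\beta$ has the chosen sign.

\section{Uniqueness}

\subsection{Uniqueness of the exponent and of the eigenfunction}

\begin{proof}[Proof of Theorem B]
(i) Existence was shown in Section \ref{inside}. Boundedness and the inequalities on the exponents were noted with \eqref{lam}. Consider two positive solutions whose exponents have the same sign. Proposition \ref{monot} with $S_1=S_2=S$, applied in both orders, shows that the exponents are equal and that the solutions are proportional.

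(ii) Here $W_0^{1,p}(S)=W^{1,p}(S^{N-1})$. If $\beta\neq0$, the test function $1$ gives $\lambda=0$. So $\lambda=0$ in all cases, and the test function $\omega$ gives $\nabla'\omega=0$. Conversely, the constants solve \eqref{E} when $\lambda=0$.
\end{proof}

\subsection{Dependence on the domain}

\begin{proof}[Proof of Theorem C]
The proof is the same for both signs.

(i) The inequality is Proposition \ref{monot}. In case of equality, $\omega_{S_1}=c\,\omega_{S_2}$ in $S_1$ for some $c>0$. Then $\omega_{S_1}/\omega_{S_2}\in W^{1,p}_{loc}(S_2)$ takes only the values $c$ and $0$, so it equals $c$ quasi everywhere in $S_2$. As $\omega_{S_1}$ vanishes quasi everywhere outside $S_1$, the set $S_2\setminus S_1$ is polar. Conversely, if this set is polar, then $\omega_{S_2}\in W_0^{1,p}(S_1)$ and Theorem B gives the equality.

(ii) In both cases $\beta_{S_j}$ is monotone and bounded, by (i). We repeat the compactness argument of Section \ref{inside}. The limit $\omega$ belongs to $W_0^{1,p}(S)$. This is clear in the increasing case, and in the decreasing case it follows from stability, since $\omega=0$ a.e.\ outside $\overline S$. Hence $\omega$ is a positive solution in $S$, and Theorem B identifies its exponent.
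\end{proof}

\noindent\emph{Remark.} In \cite[Theorem C]{GV} the outer limit is stated to belong to $W_0^{1,p}(S)$ as soon as $S$ is the interior of $\overline S$. The last step of that proof passes from vanishing outside $\overline S$ to membership in $W_0^{1,p}(S)$. This is the stability property, which we have therefore assumed explicitly.

\section{Non-separable solutions}

We normalize $\omega_S(\sigma_0)=\omega'_S(\sigma_0)=1$ and set $\alpha=-\beta'_S$, $\nu=\kappa+p\alpha$. By \eqref{lam}, $\alpha>0$ and $\nu>0$. The reflection $t\mapsto-t$ exchanges the roles of $U_+$ and $U_-$. Constants may now depend on $S$ and on the solution $u$. We write
\[
G(t)=e^{\kappa t}m(t)^p .
\]

\subsection{Estimates}

\begin{lemma}\label{carl}
Let $u\in\cH((t_*,\infty))$ have finite order at $+\infty$. Then, for all large $\tau$,
\begin{equation}\label{car}
\int_{Z_\tau}\big(|Du|^p+u^p\big)\le Cm(\tau)^p .
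\end{equation}
Moreover, either $G(t)\to0$ as $t\to+\infty$, or $G(t)\ge e^{\gamma_0|t|}$ near $+\infty$ for some $\gamma_0>0$.
\end{lemma}

We say that $u$ is \emph{small} at $+\infty$ in the first case and \emph{large} in the second. By reflection, the same lemma and the same terminology apply at $-\infty$.

\begin{proof}
We may assume $t_*<-2$ and $u\le Ce^{Bt}$ for $t\ge0$. Put $f(t)=\int_Su^p\,dS$ and $g(t)=\int_S|Du|^p\,dS$. Let $K\subset S$ be compact with $|S\setminus K|\le\delta$. By \eqref{harn}, $u(t,\cdot)\le C_Km(t)$ on $K$ for $t\ge0$. Applying (P4) to $(u(t,\cdot)-C_Km(t))_+$, we find
\begin{equation}\label{fg}
f\le C(N,p)\,\delta^{\frac p{N-1}}g+C'_Km^p\qquad\text{for a.e. }t\ge0 .
\end{equation}
Fix $\mu>\max\{A_0,B\}$. Let $\chi$ equal $1$ on $[1,T]$, vanish outside $[0,T+1]$, and be affine on the two remaining intervals. Inequality \eqref{cacc} with $\eta=e^{-\kappa t/p-\mu|t-\tau|}\chi$ gives
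\[
\int e^{-p\mu|t-\tau|}\chi^pg\le C(N,p,\mu)\int e^{-p\mu|t-\tau|}\big(\chi^p+|\chi'|^p\big)f .
\]
For $\delta$ small, \eqref{fg} allows us to absorb a term:
\[
\int e^{-p\mu|t-\tau|}\chi^p(f+g)\le C\int e^{-p\mu|t-\tau|}\big(\chi^pm^p+|\chi'|^pf\big).
\]
Let $T\to\infty$. Since $m(t)\le e^{A_0|t-\tau|}m(\tau)$, the right-hand side is at most $C(m(\tau)^p+e^{-p\mu\tau})$ in the limit. As $m(\tau)\ge m(0)e^{-A_0\tau}$, we obtain \eqref{car} for $\tau\ge1$.

By \eqref{harn} and the Poincar\'e inequality, $m^p\le Cf\le Cg$. Hence \eqref{cacc} with $\eta=\chi$, together with \eqref{car}, gives
\[
Y(T):=\int_1^TG\,dt\le C\big(1+G(T)\big)=C\big(1+Y'(T)\big).
\]
If $Y$ is bounded, then $G\to0$ because $\ln G$ is Lipschitz. Otherwise $Y\le2CY'$ for large $T$. Then $Y$ grows exponentially, and so does $G\ge Y/(2C)$.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{proposition}\label{asy}
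Let $u\in\cH(I)$ have finite order at each infinite end of $I$.

(a) If $I=(t_*,\infty)$ and $u$ is large at $+\infty$, then $u/U_+\to\ell\in(0,\infty)$ as $t\to+\infty$.

(b) If $I=(-\infty,t_*)$ and $u$ is small at $-\infty$, then $u/U_+\to\ell\in(0,\infty)$ as $t\to-\infty$.

(c) If $I=\R$ and $u$ is small at $-\infty$, then $u/U_+$ is constant.

The limits are locally uniform in $S$.
\end{proposition}

\begin{proof}
Write $U=U_+$, and let $I_0$ be $[0,\infty)$, $(-\infty,0]$ or $\R$ in the three cases. After a translation, $I_0$ is at distance more than $2$ from $t_*$ in cases (a) and (b), and \eqref{harn} and \eqref{car} hold on $I_0$. In case (a) we also have $G\ge C^{-1}e^{\gamma_0t}$ on $I_0$. Put $\rho(t)=e^{-\alpha t}m(t)$, so that $G=\rho^pe^{\nu t}$ and $|(\ln G)'|\le A_1:=|\kappa|+pA_0$ on $I_0$.

Fix $\mu=\max\{\nu,A_1\}+1$ and any $\mu$-large set $K$ containing $\sigma_0$. Define
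\[
M^+(s,T)=\max_{[s,T]\times K}\frac uU,\qquad M^-(s,T)=\min_{[s,T]\times K}\frac uU .
\]
Below, $s\le T$ belong to $I_0$, with $s\ge2$ in case (a). The constants may depend on $K$, but not on $s$ or $T$.

\smallskip\noindent
\emph{Step 1: We claim that, for some $\gamma>0$,}
\begin{equation}\label{step}
\Big|\ln\frac{M^\pm(s-1,T)}{M^\pm(s,T)}\Big|\le C\big(e^{-\gamma(T-s)}+b(s)\big),
\end{equation}
\emph{where $b(s)=e^{-\gamma s}$ in case (a), and $b=0$ in cases (b) and (c).}

Let $c=M^\pm(s,T)$ and $c'=M^\pm(s-1,T)$, and assume $c\ne c'$. Then $c'$ is attained at a point $P\in[s-1,s]\times K$, and $c$ lies between $c'$ and $\rho(s)$. By \eqref{harn}, both $c$ and $c'$ are comparable to $\rho(s)$.

The function $w=(\pm(u-cU))_+$ vanishes on $[s,T]\times K$. Let $H$ and $\cE$ be associated with $w$ and the solution $cU$. By \eqref{Eb} and \eqref{car},
\[
\cE(\tau)\le C\big(G(\tau)+G(s)e^{\nu(\tau-s)}\big)\qquad(\tau\in I_0).
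\]
Let $t_0\in I_0$ with $t_0\le s-2$. We use \eqref{SV} with $h=\min\{(t-s)_+,T-s\}$ and with the piecewise affine $\chi$ which equals $1$ on $[t_0+1,T]$ and vanishes outside $[t_0,T+1]$. This gives
\[
\int_{s-1}^sH\,dt\le C\cE(t_0)+Ce^{-\mu(T-s)}\cE(T)\le C\cE(t_0)+CG(s)e^{-(T-s)} .
\]
In cases (b) and (c), $\cE(t_0)\to0$ as $t_0\to-\infty$. In case (a) we take $t_0=0$, and $\cE(0)\le CG(s)(e^{-\gamma_0s}+e^{-\nu s})$. Hence $\int_{s-1}^sH\le CG(s)\eps$, where $\eps=e^{-(T-s)}$, to which $e^{-\min\{\gamma_0,\nu\}s}$ is added in case (a).

Set $\tilde w=w/m(s)$ and $\tilde a=c|DU|/m(s)$. By \eqref{HP} and homogeneity,
\[
\int_{Z_{s-1}}\Phi_{\tilde a}(\tilde w)\le C\eps .
\]
Let $K'\subset S$ be a compact neighbourhood of $K$. On $[s-1,s]\times K'$ we have $C^{-1}\le\tilde a\le C$ and, by (P1), $\tilde w+|D\tilde w|\le C$. So $\Phi_{\tilde a}(\tilde w)\ge C^{-1}\tilde w^2$ there. Moreover $\tilde w\ge\tilde w(P)/2$ on the part of $Z_{s-1}$ within distance $\tilde w(P)/C$ of $P$. It follows that $\tilde w(P)^{N+2}\le C\eps$. Finally
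\[
\tilde w(P)=|c'-c|\,U(P)/m(s)\ge C^{-1}|\ln(c'/c)|,
\]
which proves \eqref{step}.

\smallskip\noindent
\emph{Step 2: We claim that $\rho$ is bounded above and below by positive constants on $I_0$.}

Let $R\ge0$ and $s\le T-R$. Summing \eqref{step} over the points $T-R,\ T-R-1,\dots$ which are larger than $s$, we get
\begin{equation}\label{win}
e^{-E}M^-(T-R,T)\le\frac uU\le e^{E}M^+(T-R,T)\quad\text{on }\{s\}\times K,
\end{equation}
with $E=C(e^{-\gamma R}+b(s))$. For $R=0$, this and \eqref{harn} show that $\rho(s)$ and $\rho(T)$ are comparable, uniformly in $s$ and $T$.

\smallskip\noindent
\emph{Step 3: End of the proof.}

Let $\ell\in(0,\infty)$ be the upper limit of $\max_K(u/U)(t,\cdot)$, as $t\to+\infty$ in cases (a) and (c), and as $t\to-\infty$ in case (b). Let $t_j$ be a sequence realizing it, and put $v_j(t,\sigma)=e^{-\alpha t_j}u(t+t_j,\sigma)$. By \eqref{car}, Step 2 and (P2), a subsequence converges to some $v\in\cH(\R)$ with $\int_{Z_\tau}|Dv|^p\le Ce^{p\alpha\tau}$. We have $v\le\ell U$ on $\R\times K$, with equality at a point of $\{0\}\times K$. By Lemma \ref{rigid}, $v=\ell U$. Therefore $M^\pm(t_j-R,t_j)\to\ell$ for each $R$.

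We use \eqref{win} with $T=t_j$. In cases (a) and (c) we fix $s$, let $j\to\infty$ and then $R\to\infty$. This gives $|\ln(u/\ell U)|\le Cb(s)$ on $\{s\}\times K$. In case (b) we obtain
\[
\limsup_{s\to-\infty}\ \max_K|\ln(u/\ell U)|(s,\cdot)\le Ce^{-\gamma R}\qquad\text{for every }R .
\]
In all cases $\ell$ is the limit of $\rho$, so it does not depend on $K$. Since $K$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{carl}, $u$ is small or large at the end under consideration. Parts (a) and (b) of Proposition \ref{asy} and their reflected versions cover the four cases.
\end{proof}

\subsection{Proof of Theorem E}

Let $u\in\cP$. If $u$ is small at $-\infty$, it is a multiple of $U_+$ by Proposition \ref{asy}(c). If it is small at $+\infty$, it is a multiple of $U_-$ by reflection. Otherwise it is large at both ends, and $\ell_0,\ell_\infty\in(0,\infty)$ by Proposition \ref{asy}(a) and its reflection. So the map is well defined, and every element of $\cP$ is unbounded. It remains to show that each pair of positive numbers has exactly one preimage.

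\smallskip\noindent
\emph{Step 1: Uniqueness.} Let $u_1,u_2\in\cP$ have the same positive limits. Fix $\theta>1$ and put $z=(u_1-\theta^2u_2)_+$. Then $z\le w_1+\theta^2w_2$, where
\[
w_1=(u_1-\theta\ell_\infty U_+)_+,\qquad w_2=(\theta^{-1}\ell_\infty U_+-u_2)_+ .
\]
Let $w$ be either of these two functions, and $U$ the corresponding multiple of $U_+$. By \eqref{Eb} and \eqref{car}, $\cE(\tau)\le Ce^{\nu\tau}$ for large $\tau$. Given $\mu>\nu$ and a $\mu$-large set $K$, there is $s$ such that $w=0$ on $[s,\infty)\times K$. For $\tau\geq s$, we use \eqref{SV} with $h=|\max\{t,s\}-\tau|$ and with the piecewise affine $\chi$ which equals $1$ on $[s,T]$ and vanishes outside $[s-1,T+1]$. Letting $T\to\infty$ yields $\cE(\tau)\le C_\mu e^{-\mu\tau}$.

For $0<\eps\le1$ we have $w^p\le\eps^pa^p+C\eps^{-2}\Phi_a(w)$, as one sees by considering the cases $w\le\eps a$ and $w>\eps a$. We take $a=|DU|$ and $\eps=e^{-\mu\tau/4}$, and use \eqref{HP}. Since $\mu$ is arbitrary, $\|w\|_{L^p(Z_\tau)}$ decays faster than any exponential as $\tau\to+\infty$. The same is then true of $\|z\|_{L^p(Z_\tau)}$. By reflection, this also holds as $\tau\to-\infty$.

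We test the equations of $u_1$ and $\theta^2u_2$ with $\chi z$, where $\chi=\min\{1,(T+1-|t|)_+\}$:
\[
\int\chi e^{\kappa t}\big(\bA(Du_1)-\bA(\theta^2Du_2)\big)\cdot Dz
\le C\int|\chi'|e^{\kappa t}\big(|Du_1|+|Du_2|\big)^{p-1}z .
\]
By \eqref{car} and H\"older's inequality, the right-hand side tends to $0$ as $T\to\infty$. Hence $Dz=0$, and so $z=0$. Letting $\theta\to1$ gives $u_1\le u_2$, and equality follows by symmetry.

\smallskip\noindent
\emph{Step 2: Existence.} Let $\ell_0,\ell_\infty>0$ and $f=\max\{\ell_0U_-,\ell_\infty U_+\}$. For $j\ge4$, let $u_j$ solve \eqref{cyl} in $(-j,j)\times S$ with $u_j-f\in W_0^{1,p}((-j,j)\times S)$. By comparison $u_j\ge f$, and so $u_j\in\cH((-j,j))$. Put
\[
M_j=\sup_{[-1,1]\times S}u_j,\qquad M=\ell_0\sup\omega_S+\ell_\infty\sup\omega'_S .
\]
For $t\ge0$ we have $f\le\ell_\infty U_++M$, so the comparison principle in $(0,j)\times S$ gives $u_j\le\ell_\infty U_++M+M_j$. Arguing in the same way for $t\le0$, we obtain
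\[
f\le u_j\le f+M+M_j .
\]
Suppose that $M_j\to\infty$ along a subsequence. By (P2), a further subsequence of $u_j/M_j$ converges to some $v\in\cH(\R)\cup\{0\}$, with $v\le1$. By \eqref{sup}, $1\le C\|u_j/M_j\|_{L^p((-2,2)\times S)}$, so $v\ne0$. Then $v$ is a bounded element of $\cP$, which is impossible. Hence $M_j$ is bounded, and a subsequence of $u_j$ converges to some $u\in\cH(\R)$ with $f\le u\le f+C$. This function belongs to $\cP$ and has the required limits. \qed

\subsection{Proof of Theorem F}

We use the method of Domar \cite{Do}, which was applied to John domains in \cite{AHL}. Let $u\in\cH(I)$ and $[\tau-2,\tau+2]\subset I$. Put $v=u/(e^{A_0}m(\tau))$, $L=e^\Lambda$ and $E_j=\{k_S>j\}$. Each $E_j$ is open and nonempty. By \eqref{harn}, in the slab $|t-\tau|\le1$ the set $\{v>L^j\}$ is contained in $\R\times E_j$.

Let $\varrho_j=\Theta|E_j|^{\frac1{N-1}}$, with $\Theta$ to be chosen. Suppose that $v(P)\ge L^{j+1}$, that $B_{\varrho_j}(P)$ lies in this slab, and that $v<L^{j+2}$ in this ball. Then \eqref{sup} with $h=L^j$ gives
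\[
(L^{j+1}-L^j)^p\le CL^{(j+2)p}\varrho_j^{1-N}|E_j|=CL^{(j+2)p}\Theta^{1-N}.
\]
We fix $\Theta=\Theta(N,p)$ so large that this is false. Thus, if $v(P)\ge L^{j+1}$ and the ball lies in the slab, there is a point $P'\in B_{\varrho_j}(P)$ with $v(P')\ge L^{j+2}$.

Choose $j_0$ with $\sum_{j\ge j_0}\varrho_j<\frac12$. If $v(\tau,\sigma)\ge L^{j_0+1}$ for some $\sigma$, iteration shows that $v$ is unbounded in $|t-\tau|\le\frac12$, contrary to (P2). Hence $\sup_Su(\tau,\cdot)\le Cm(\tau)$, with $C$ independent of $\tau$. By \eqref{harn}, $u$ has finite order at each infinite end of $I$.

Finally, if $k_S\in L^q(S)$ with $q>N-1$, then $|E_j|\le Cj^{-q}$ and the series in the statement converges. \qed

\end{document}
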